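\documentclass[12pt, a4paper, leqno]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage[colorlinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}

\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\numberwithin{equation}{section}

\title[Poincar\'e inequalities and quasihyperbolic boundary condition]
{A short proof of Poincar\'e inequalities in quasihyperbolic boundary
  condition domains}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
  Hurri-Syrj\"anen, Marola, and V\"ah\"akangas proved that a domain
  with a quasihyperbolic boundary condition supports the
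  $(q,p)$-Poincar\'e inequality, $q<p$, once $p$ exceeds an explicit
  bound involving the upper Minkowski dimension of the boundary. We
  give a short and self-contained proof of their theorem. The
  fundamental theorem of calculus yields a pointwise estimate, from
  which the theorem follows by Fubini's theorem and H\"older's
  inequality. No Whitney decomposition, covering theorem, capacity, or
  maximal function is needed.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a bounded domain in $\R^n$, $n\ge 2$, and let $1\le
p,q<\infty$. One says that $G$ supports the $(q,p)$-Poincar\'e
inequality when
\begin{equation}\label{poincare}
\bigg(\int_G |u(x)-u_G|^q\,dx\bigg)^{1/q}
\le c\bigg(\int_G |\nabla u(x)|^p\,dx\bigg)^{1/p}
\end{equation}
for every $u\in W^{1,p}(G)$, where $u_G$ is the mean value of $u$ in
$G$ and $c<\infty$ does not depend on $u$. John domains support
\eqref{poincare} in the same range of exponents as balls do \cite{B}.
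This is no longer so in the wider class of domains which satisfy a
$\beta$-quasihyperbolic boundary condition, see Definition~\ref{qhbc}.
There the admissible range is governed by the number
$b=2\beta/(1+\beta)$.

For $q\ge p$ these domains were studied by Koskela, Onninen, and Tyson
\cite{KOT}, and by Jiang and Kauranen \cite[Theorem 1]{JK}, who
obtained \eqref{poincare} for $p<n$ and $p\le q<bnp/(n-p)$. For $q<p$
the size of the boundary also plays a role. Hurri-Syrj\"anen, Marola,
and V\"ah\"akangas \cite[Theorem 3.1]{HMV} proved that
\eqref{poincare} holds if the upper Minkowski dimension of $\partial
G$ is at most $\lambda\in[n-1,n)$ and
\[
p>\frac{q(n-\lambda b)}{q+b(n-\lambda)}.
\]
They also showed that this bound is essentially sharp in the plane.

The proof in \cite{HMV} uses chains of Whitney cubes to reduce
\eqref{poincare} to the convergence of a series. The series is summed
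by sorting the cubes according to their size and to the measure of
their shadows, and by counting the cubes in each class. This requires
estimates for shadows and chains from \cite{JK} and \cite{KOT}, a
covering argument, and the integrability of powers of the
quasihyperbolic metric. As the last step of our argument shows, the
theorem can also be deduced from a later weighted Poincar\'e
inequality of Jiang and Kauranen \cite[Section 3.2]{JK2}. That
inequality, however, rests again on Whitney chains and shadow
estimates, and in addition on a capacitary characterization of
Poincar\'e inequalities.

In this note we prove the theorem of \cite{HMV}, stated below as
Theorem~\ref{main}, without any of these tools. We show directly that
a smooth function $u$ satisfies
\[
\dist(x,\partial G)^a\,|u(x)-u_{B_0}|^p
\le c\int_G\frac{|\nabla u(y)|^p}{|x-y|^{\mu}}\,dy,\qquad x\in G,
\]
whenever $a\ge0$, $n-1<\mu<n$, and $b(\mu+a)>n-p$; here $B_0$ is a
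fixed ball in $G$. The right hand side is integrable in $x$, and
H\"older's inequality removes the weight from the left hand side. The
dimension of the boundary enters only in this last step, through the
integrability of a negative power of $\dist(x,\partial G)$. Apart from
basic real analysis, the only result we quote is the density of smooth
functions in $W^{1,p}(G)$.

Several ideas come from earlier work. Lemma~\ref{curve} is a
continuous counterpart of the shadow estimate \cite[Lemma 6]{JK}, from
which we take the exponent $b$, and of the chain estimate
\cite[Lemma~2.6]{KOT}. In the quasihyperbolic parametrization both
follow from comparing two exponential functions. Averaging over a
family of perturbed curves, as in Lemma~\ref{pointwise}, is the method
of Acosta, Dur\'an, and Muschietti \cite{ADM} in John domains, and of
Dur\'an, Muschietti, Russ, and Tchamitchian \cite{DMRT} in general
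domains. Drelichman and Dur\'an used it to derive Poincar\'e
inequalities from pointwise estimates in John domains \cite{DD}, and
in $s$-John domains in the fractional setting \cite{DD2}. Our
contribution is to combine these ideas into the estimate above, which
makes the counting of cubes unnecessary.

Section~\ref{sect:notation} fixes the notation and records two
standard facts. Section~\ref{sect:Poincare} contains the two lemmas
and the proof of Theorem~\ref{main}. It ends with
Corollary~\ref{above}, where the case $q\ge p$ is read off from the
same pointwise estimate.

\section{Notation and preliminaries}
\label{sect:notation}

We always assume that $G\subset\R^n$, $n\ge2$, is a bounded domain,
and we abbreviate $d(x)=\dist(x,\partial G)$. The open ball with
centre $x$ and radius $r$ is $B^n(x,r)$. We write $|E|$ for the
Lebesgue measure of a set $E$, and $u_E$ for the mean value of $u$ in
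$E$.

The quasihyperbolic length of a rectifiable curve $\gamma$ in $G$ is
$\int_\gamma ds/d(z)$. The quasihyperbolic distance $k_G(x,y)$ is the
infimum of these lengths over the curves which join $x$ to $y$ in $G$.

\begin{defn}\label{qhbc}
  Let $\beta\in(0,1]$. The domain $G$ satisfies a {\em
    $\beta$-quasihyperbolic boundary condition} if, for some $x_0\in
  G$ and $c_0<\infty$,
  \[
  k_G(x,x_0)\le\frac1\beta\log\frac1{d(x)}+c_0\qquad\text{for all }x\in G.
  \]
  For such a domain we put $b=2\beta/(1+\beta)\in(0,1]$ and
  $B_0=B^n(x_0,d(x_0)/2)$.
\end{defn}

By $f\lesssim g$ we mean that $f\le cg$, where $c$ may depend on $G$,
$x_0$, $c_0$, and the exponents involved, but never on the function,
the points, or the curve under consideration.

The upper Minkowski dimension $\dim_{\mathcal M}(\partial G)$ is the
supremum of those $\lambda\ge0$ for which
\[
\limsup_{r\to0+}\,r^{\lambda-n}\,
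\big|\{x\in\R^n:\dist(x,\partial G)<r\}\big|=\infty .
\]
We need only the following consequence of the definition:
\begin{equation}\label{integrable}
\int_G d(x)^{-\sigma}\,dx<\infty\qquad\text{if }\
0<\sigma<n-\dim_{\mathcal M}(\partial G).
\end{equation}
Indeed, the integral equals $\sigma\int_0^\infty|\{x\in
G:d(x)<r\}|\,r^{-\sigma-1}\,dr$. The measure appearing here is at most
$|G|$, and for small $r$ it is $\lesssim r^{\sigma'}$ whenever
$\sigma<\sigma'<n-\dim_{\mathcal M}(\partial G)$.

Finally, to prove \eqref{poincare} it is enough to show that
\begin{equation}\label{reduced}
\|u-u_{B_0}\|_{L^q(G)}\lesssim\|\nabla u\|_{L^p(G)}
\qquad\text{for }u\in C^1(G)\cap W^{1,p}(G).
\end{equation}
This is because $\|u-u_G\|_{L^q(G)}\le2\|u-u_{B_0}\|_{L^q(G)}$, and
because $C^\infty(G)\cap W^{1,p}(G)$ is dense in $W^{1,p}(G)$ for
every open set $G$ and every $1\le p<\infty$ \cite{MS}. One passes to
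the limit by Fatou's lemma.

\section{Poincar\'e inequalities}
\label{sect:Poincare}

Our aim is to prove the following theorem from \cite{HMV}.

\begin{thm}\label{main}
  Let $G$ satisfy a $\beta$-quasihyperbolic boundary condition,
  $\beta\in(0,1]$, and let $\dim_{\mathcal M}(\partial G)\le\lambda$,
  where $\lambda\in[n-1,n)$. Then $G$ supports the $(q,p)$-Poincar\'e
  inequality \eqref{poincare} for all $1\le q<p<\infty$ with
  \begin{equation}\label{bound}
  p>\frac{q(n-\lambda b)}{q+b(n-\lambda)},\qquad b=\frac{2\beta}{1+\beta}.
  \end{equation}
\end{thm}

\begin{rem}\label{rewrite}
  Multiplying \eqref{bound} by $(q+b(n-\lambda))/q$ and rearranging,
  we obtain the equivalent condition
  \[
  b\Big(n+(n-\lambda)\,\frac{p-q}{q}\Big)>n-p .
  \]
  This is the form in which it arises in the proof.
\end{rem}

\noindent{\em Preparations for the proof of Theorem~\ref{main}}. In
the next two lemmas $G$ satisfies a $\beta$-quasihyperbolic boundary
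condition; nothing is assumed about the dimension of $\partial G$. The
first lemma contains all the geometry that we need.

\begin{lem}\label{curve}
  For each $x\in G$ there is a Lipschitz curve $\gamma:[0,T]\to G$
  from $x_0$ to $x$ such that the function $r(t)=d(\gamma(t))$
  satisfies $|r'|\le|\gamma'|=r$ almost everywhere and, for all
  $t\in[0,T]$,
  \begin{gather}
  r(t)\lesssim e^{-\beta t},\label{decay}\\
  d(x)+|x-\gamma(t)|+r(t)\lesssim r(t)^b.\label{near}
  \end{gather}
\end{lem}

\begin{proof}
  Take a curve from $x_0$ to $x$ whose quasihyperbolic length $T$ is
  at most $k_G(x_0,x)+1$, and parametrize it by quasihyperbolic
  length. Then $|\gamma'|=r$ almost everywhere, and $|r'|\le|\gamma'|$
  since $d$ is $1$-Lipschitz. The triangle inequality gives $T\le
  k_G(x_0,\gamma(t))+(T-t)+1$. Hence
  \[
  t\le k_G(x_0,\gamma(t))+1\le\frac1\beta\log\frac1{r(t)}+c_0+1,
  \]
  which is \eqref{decay}.

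  Fix $s\in[0,T]$. Since $|(\log r)'|\le1$, we have $d(x_0)e^{-s}\le
  r(s)$, and $r(t)\le r(s)e^{t-s}$ for $t\ge s$. Together with
  \eqref{decay} this yields
  \[
  r(t)\lesssim m(t):=\min\big\{r(s)^2e^{t},\,e^{-\beta t}\big\},
  \qquad s\le t\le T.
  \]
  The two exponentials agree when $e^{-(1+\beta)t}=r(s)^2$, and their
  common value there is $r(s)^b$. Thus $\max_\R m=r(s)^b$ and
  $\int_\R m=(1+1/\beta)\,r(s)^b$, so that
  \[
  d(x)+|x-\gamma(s)|+r(s)\le r(T)+\int_s^Tr(t)\,dt+r(s)\lesssim r(s)^b.
  \qedhere
  \]
\end{proof}

\begin{lem}\label{pointwise}
  Let $1\le p<\infty$, and let $a,\mu\ge0$ satisfy $\mu>n-p$ and
  $b(\mu+a)>n-p$. Then, for all $u\in C^1(G)$ and $x\in G$,
  \begin{equation}\label{potential}
  d(x)^a\,|u(x)-u_{B_0}|^p\lesssim
  \int_G\frac{|\nabla u(y)|^p}{|x-y|^{\mu}}\,dy .
  \end{equation}
\end{lem}

\begin{proof}
  Fix $x$, denote the integral in \eqref{potential} by $h^p$, and let
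  $B=B^n(0,1/2)$. Suppose that $w\in G$ and $0<\rho\le d(w)$. Every
  $y\in B^n(w,\rho/2)$ lies in $G$ and satisfies
  $|x-y|\le|x-w|+\rho$. Therefore H\"older's inequality gives
  \begin{equation}\label{mean}
  \begin{split}
  \int_B|\nabla u(w+\rho z)|\,dz
  &\lesssim\bigg(\rho^{-n}\int_{B^n(w,\rho/2)}|\nabla u(y)|^p\,dy\bigg)^{1/p}\\
  &\le\rho^{-n/p}\,(|x-w|+\rho)^{\mu/p}\,h .
  \end{split}
  \end{equation}

  Let $\gamma$ and $r$ be as in Lemma~\ref{curve}. For $z\in B$ the
  curve $t\mapsto\gamma(t)+r(t)z$ runs in $G$ from $x_0+d(x_0)z$ to
  $x+d(x)z$, with speed at most $2r(t)$. We continue it along a line
  segment to $x$. By the fundamental theorem of calculus,
  \begin{align*}
  |u(x)-u(x_0+d(x_0)z)|
  &\le2\int_0^Tr(t)\,|\nabla u(\gamma(t)+r(t)z)|\,dt\\
  &\qquad+\int_0^{d(x)}|\nabla u(x+\rho z)|\,d\rho .
  \end{align*}
  Now average over $z\in B$; the mean value of $u(x_0+d(x_0)z)$ is
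  $u_{B_0}$. In the first term we apply \eqref{mean} with
  $w=\gamma(t)$ and $\rho=r(t)$, and then \eqref{near}. In the second
  term we apply \eqref{mean} with $w=x$. The result is
  \[
  |u(x)-u_{B_0}|\lesssim h\int_0^Tr(t)^{(p-n+b\mu)/p}\,dt
  +h\int_0^{d(x)}\rho^{(\mu-n)/p}\,d\rho .
  \]
  The last integral is bounded independently of $x$, because
  $\mu>n-p$ and $d(x)\le\diam(G)$. Multiply by $d(x)^{a/p}$, and use
  $d(x)\lesssim r(t)^b$ from \eqref{near} in the first integral. Since
  $\delta:=(p-n+b(\mu+a))/p$ is positive, \eqref{decay} gives
  \[
  d(x)^{a/p}\,|u(x)-u_{B_0}|\lesssim h\int_0^Tr(t)^\delta\,dt+h
  \lesssim h\int_0^\infty e^{-\beta\delta t}\,dt+h\lesssim h .
  \qedhere
  \]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
  By Remark~\ref{rewrite} we can choose $\sigma\in(0,n-\lambda)$ and
  $\mu\in(n-1,n)$, close to $n-\lambda$ and $n$ respectively, so that
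  \[
  b(\mu+a)>n-p,\qquad\text{where }a=\sigma\,\frac{p-q}{q}.
  \]
  As $\mu>n-1\ge n-p$, Lemma~\ref{pointwise} applies. Let $u\in
  C^1(G)\cap W^{1,p}(G)$. Since $\mu<n$ and $G$ is bounded, we have
  $\int_G|x-y|^{-\mu}\,dx\lesssim1$ for $y\in G$. Integrating
  \eqref{potential} and using Fubini's theorem, we obtain
  \[
  \int_G|u-u_{B_0}|^p\,d^{\,a}\,dx\lesssim\int_G|\nabla u|^p\,dx .
  \]
  H\"older's inequality with exponents $p/q$ and $p/(p-q)$, and the
  identity $aq/(p-q)=\sigma$, give
  \[
  \int_G|u-u_{B_0}|^q\,dx\le
  \bigg(\int_G|u-u_{B_0}|^p\,d^{\,a}\,dx\bigg)^{q/p}
  \bigg(\int_Gd^{-\sigma}\,dx\bigg)^{(p-q)/p}.
  \]
  The last factor is finite by \eqref{integrable}. This proves
  \eqref{reduced}, and hence the theorem.
\end{proof}

With $a=0$, Lemma~\ref{pointwise} also recovers the result of Jiang
and Kauranen \cite[Theorem 1]{JK} quoted in the introduction.

\begin{cor}\label{above}
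  Let $G$ satisfy a $\beta$-quasihyperbolic boundary condition,
  $\beta\in(0,1]$. If $1\le p\le q<\infty$ and $q(n-p)<bnp$, then $G$
  supports the $(q,p)$-Poincar\'e inequality \eqref{poincare}.
\end{cor}

\begin{proof}
  Choose $\mu>0$ with $(n-p)/b<\mu<np/q$. Then $\mu>n-p$, since
  $\mu\ge b\mu$, and so \eqref{potential} holds with $a=0$. By
  Minkowski's integral inequality in $L^{q/p}(G)$,
  \[
  \|u-u_{B_0}\|_{L^q(G)}^p\lesssim\int_G|\nabla u(y)|^p
  \bigg(\int_G|x-y|^{-\mu q/p}\,dx\bigg)^{p/q}dy
  \]
  for $u\in C^1(G)$. The inner integral is bounded because $\mu
  q/p<n$, and \eqref{reduced} follows.
\end{proof}

\end{document}
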